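\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\bT{\mathbf{T}}
\newcommand\cR{\mathcal{R}}
\newcommand\un{\underline}
\newcommand\sd{\mathbin{\triangle}}
\renewcommand\d{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\ph}{\varphi}

\title{A short proof of Yun's theorem on higher signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20J06}

\begin{document}

\begin{abstract}
We give a short proof, starting from the Coxeter presentation, of the existence and uniqueness of Yun's higher signs. Existence follows from the Leibniz rule, and uniqueness from a two-term case of the cocycle identity.
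\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $(W,S)$ be a Coxeter group, of any rank, and let $|w|$ be the length of $w\in W$. Call a pair $(x,y)\in W^{2}$ {\em reduced} if $|xy|=|x|+|y|$. Yun \cite{Y} showed that the sign $w\mapsto |w|\bmod 2$ is the first member of a sequence of cocycles, one in each degree. The third member accounts for signs in the monodromic Hecke categories of Lusztig and Yun \cite{LY}.

Our purpose is to give a simpler proof of the following statement.

\begin{theorem}[{Yun \cite[Theorem 1.1]{Y}}]\label{th:sign}
Let $n\ge1$. Put $A_{n}=\ZZ$ for $n$ even and $A_{n}=\FF_{2}$ for $n$ odd, with trivial $W$-action. Exactly one cocycle $\e^{W}_{n}\in Z^{n}(W,A_{n})$ has the following properties.
\begin{enumerate}
\item It vanishes on every tuple in which two consecutive entries form a reduced pair.
\item It takes the value $1$ at $(s,\dots,s)$ for every $s\in S$.
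\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{Y}. It constructs a cocycle with values in signed sums of half-spaces of the geometric representation, and it proves uniqueness by a double induction, on the total length of a tuple and on the position of the first entry of length at least two.

In \S\ref{s:van} we obtain uniqueness from a single two-term identity, with no induction on total length and no case analysis of the entries. In \S\ref{s:signs} we obtain existence from the equation $\d a=2a\cup a$, where $a(w)$ is the indicator function of the inversion set of $w$. This needs no geometric representation, no orientation of walls and no expansion of the coboundary of an $n$-fold product. The ideas shared with earlier work are identified in Remarks \ref{r:van} and \ref{r:credit}.

The proof of Theorem \ref{th:sign} is complete at the end of \S\ref{ss:proof}. As a supplement, \S\ref{s:univ} recovers Yun's universal cocycle in the same language.

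\subsection{Notation}
For a $\ZZ[W]$-module $A$, an $n$-cochain is a function $f:W^{n}\to A$. Its coboundary is
\begin{multline*}
(\d f)(x_{1},\dots,x_{n+1})=x_{1}f(x_{2},\dots,x_{n+1})\\
+\sum_{j=1}^{n}(-1)^{j}f(x_{1},\dots,x_{j}x_{j+1},\dots,x_{n+1})+(-1)^{n+1}f(x_{1},\dots,x_{n}).
\end{multline*}
We number the terms on the right by $j=0,1,\dots,n+1$. Inside a tuple, $s^{[k]}$ stands for $k$ consecutive entries equal to $s$.

Since the Coxeter relators have even length, $|sy|=|y|\pm1$ for $s\in S$ and $y\in W$. Thus one of the pairs $(s,y)$ and $(s,sy)$ is reduced.

\section{Collapsing cocycles}\label{s:van}

\begin{defn}
Following \cite{Y}, we call a cochain {\em collapsing} if it has property (1) of Theorem \ref{th:sign}. In degree one this is no condition.
\end{defn}

A collapsing $n$-cocycle $\xi$ vanishes on each tuple having an entry $1$. For $n\ge2$ this is because $(1,x)$ and $(x,1)$ are reduced; for $n=1$ it is the equation $(\d\xi)(1,1)=0$.

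\begin{lemma}\label{l:van}
Let $A$ be a $\ZZ[W]$-module and $n\ge1$. A collapsing cocycle $\xi\in Z^{n}(W,A)$ with $\xi(s^{[n]})=0$ for all $s\in S$ is zero.
\end{lemma}
\begin{proof}
We show for $k=n,n-1,\dots,0$ that $\xi$ vanishes on all tuples beginning with $k$ copies of a simple reflection. The case $k=n$ is the hypothesis, and the case $k=0$ is the conclusion.

Let $k<n$, and expand $(\d\xi)(s^{[k+1]},y,\un z)=0$ for arbitrary $s\in S$, $y\in W$ and $\un z\in W^{n-k-1}$. The terms with $1\le j\le k$ have an entry $s^{2}=1$, and those with $j\ge k+2$ begin with $s^{[k+1]}$. All of these vanish, leaving
\begin{equation}\label{two}
s\,\xi(s^{[k]},y,\un z)=(-1)^{k}\,\xi(s^{[k]},sy,\un z).
\end{equation}
If $k\ge1$, one side is zero because $(s,y)$ or $(s,sy)$ is reduced, so both sides are zero. If $k=0$, then \eqref{two} gives $\xi(y,\un z)=y\,\xi(1,\un z)=0$ because $S$ generates $W$.
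\end{proof}

\begin{remark}\label{r:van}
The statement above is \cite[Lemma 2.11]{Y}, whose inductive step also evaluates $\d\xi$ on tuples beginning with copies of $s$. There the term $j=0$ is eliminated by the induction on total length. Here it is kept, and collapsing is applied to whichever side of \eqref{two} allows it. This is what makes that induction unnecessary.
\end{remark}

\section{Higher signs}\label{s:signs}

\subsection{Inversion sets}
Let $\cR$ be the set of conjugates of elements of $S$. For $X\subset\cR$ write ${}^{w}X=wXw^{-1}$, and let $\sd$ denote symmetric difference. The next lemma is classical (see \cite[Ch.~IV, \S1.4]{B} and \cite{D}); we recall its proof so that nothing has to be quoted.

\begin{lemma}\label{l:inv}
There are finite sets $\bT_{w}\subset\cR$, for $w\in W$, such that
\begin{equation*}
\bT_{s}=\{s\}\quad(s\in S),\qquad \bT_{xy}=\bT_{x}\sd{}^{x}\bT_{y},\qquad \#\bT_{w}=|w|.
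\end{equation*}
\end{lemma}
\begin{proof}
The pairs $(X,x)$, with $X\subset\cR$ finite and $x\in W$, form a group under $(X,x)(Y,y)=(X\sd{}^{x}Y,xy)$. For a word $s_{1}\cdots s_{\ell}$ in $S$, the product of the pairs $(\{s_{i}\},s_{i})$ has first component $\{t_{1}\}\sd\cdots\sd\{t_{\ell}\}$, where $t_{i}=s_{1}\cdots s_{i-1}s_{i}s_{i-1}\cdots s_{1}$. For a defining relator $(ss')^{m}$, including $s^{2}$, we have $t_{i}=(ss')^{i-1}s=t_{i+m}$ for $1\le i\le m$, so this set is empty. Hence $s\mapsto(\{s\},s)$ extends to a homomorphism $w\mapsto(\bT_{w},w)$, which gives the first two formulas.

For $i<j$, left multiplication by $t_{i}t_{j}$ deletes $s_{i}$ and $s_{j}$ from the word. So the $t_{i}$ of a reduced word are distinct, which gives the third formula.
\end{proof}

\subsection{Cup product}
Let $R$ be the ring (possibly without unit) of finitely supported functions $\cR\to\ZZ$ under pointwise multiplication, with $W$ acting by conjugation on $\cR$. The cup product of $R$-valued cochains $f,g$ of degrees $p,q$ is
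\begin{equation*}
(f\cup g)(x_{1},\dots,x_{p+q})=f(x_{1},\dots,x_{p})\cdot (x_{1}\cdots x_{p})\,g(x_{p+1},\dots,x_{p+q}).
\end{equation*}
It is associative and obeys the usual Leibniz rule $\d(f\cup g)=\d f\cup g+(-1)^{p}f\cup\d g$. (On the right, the last term of $\d f$ cancels the first term of $\d g$, and the others are the terms on the left.)

\subsection{Proof of Theorem \ref{th:sign}}\label{ss:proof}
Uniqueness is Lemma \ref{l:van}, applied to the difference of two solutions.

For existence, let $a(w)\in R$ be the indicator function of $\bT_{w}$. The formula for $\bT_{xy}$ reads $a(xy)=a(x)+xa(y)-2a(x)\cdot xa(y)$, that is,
\begin{equation*}
\d a=2\,a\cup a.
\end{equation*}
By the Leibniz rule, the cup powers of $a$ satisfy
\begin{equation}\label{power}
\d(a^{n})=\sum_{i=0}^{n-1}(-1)^{i}\,2a^{n+1}=\begin{cases}0, & n\text{ even};\\ 2a^{n+1}, & n\text{ odd}.\end{cases}
\end{equation}
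Now $a^{n}(x_{1},\dots,x_{n})$ is the indicator function of
\begin{equation}\label{inter}
\bT_{x_{1}}\cap{}^{x_{1}}\bT_{x_{2}}\cap\cdots\cap{}^{x_{1}\cdots x_{n-1}}\bT_{x_{n}}.
\end{equation}
Let $N_{n}(x_{1},\dots,x_{n})$ be the size of this set. Summation over $\cR$ is a $W$-invariant linear map $R\to\ZZ$ taking $a^{n}$ to $N_{n}$. So by \eqref{power}, the image $\e^{W}_{n}$ of $N_{n}$ in $A_{n}$ is a cocycle.

If $(x_{i},x_{i+1})$ is reduced, then $\bT_{x_{i}}$ and ${}^{x_{i}}\bT_{x_{i+1}}$ are disjoint, because their symmetric difference has $|x_{i}|+|x_{i+1}|$ elements. Then \eqref{inter} is empty, which proves (1). At $(s,\dots,s)$ the set \eqref{inter} is $\{s\}$, which proves (2). \qed

\begin{remark}\label{r:credit}
The description of $\e^{W}_{n}$ by the sets \eqref{inter} is due to Lusztig; it is deduced from the construction with walls in \cite[Remark 3.3]{Y}. In degree two, walls crossed twice also appear in Schmidt's work \cite{S}. Cup powers occur in \cite[Proposition 2.16]{Y}, where the half-space cocycle, already constructed, is identified with a power of a $1$-cocycle. The change made here is to take powers of the unsigned cochain $a$, which is not a cocycle, and to use the equation for $\d a$ as the proof.
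\end{remark}

\begin{remark}
For odd $n$, \eqref{power} gives $\d N_{n}=2N_{n+1}$. So the Bockstein homomorphism sends $[\e^{W}_{n}]$ to $[\e^{W}_{n+1}]=-[\e^{W}_{n+1}]$, which is \cite[Proposition 3.5]{Y}. Since $N_{1}(x)=|x|$, the case $n=1$ also gives $\e^{W}_{2}(x,y)=\frac12(|x|+|y|-|xy|)$.
\end{remark}

\section{The universal cocycle}\label{s:univ}

\subsection{A twisted action}
Let $u_{w}=1-2a(w)$, a function $\cR\to\{\pm1\}$. By Lemma \ref{l:inv}, $u_{xy}=u_{x}\cdot xu_{y}$. Hence $w*f=(u_{w})^{n}\cdot wf$ is an action of $W$ on $R$; call the resulting module $M_{n}$. Its coboundary operator is $\d$ for even $n$, and $f\mapsto\d f-2a\cup f$ for odd $n$. In either case \eqref{power} shows that $a^{n}\in Z^{n}(W,M_{n})$.

We saw in \S\ref{ss:proof} that $a^{n}$ is collapsing and that $a^{n}(s^{[n]})=[s]$, where $[t]$ denotes the indicator function of $\{t\}$. The elements $w*[s]=\pm[wsw^{-1}]$, for $w\in W$ and $s\in S$, span $M_{n}$.

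\begin{theorem}[{Yun \cite[Theorem 2.9]{Y}}]\label{th:univ}
For $n\ge2$, each collapsing cocycle $\z\in Z^{n}(W,A)$ equals $\ph\circ a^{n}$ for exactly one $\ZZ[W]$-linear map $\ph:M_{n}\to A$.
\end{theorem}

Besides Lemma \ref{l:van} we need one relation among the values $\z_{s}=\z(s^{[n]})$. Its proof follows that of \cite[Lemma 2.10]{Y}.

\begin{lemma}\label{l:conj}
Let $n$ and $\z$ be as in Theorem \ref{th:univ}. If $r,s\in S$, $w\in W$ and $w*[s]=\eta[r]$ with $\eta=\pm1$, then $w\z_{s}=\eta\z_{r}$.
\end{lemma}
\begin{proof}
We have $ws=rw$. By Lemma \ref{l:inv}, $r\in\bT_{w}$ exactly when $|rw|<|w|$.

Suppose first that $|rw|>|w|$. Then $\eta=1$, and both $(r,w)$ and $(w,s)$ are reduced. Put
\begin{equation*}
c_{0}=w\z_{s},\qquad c_{k}=\z(r^{[k-1]},rw,s^{[n-k]})\quad(1\le k\le n),\qquad c_{n+1}=\z_{r}.
\end{equation*}
For $0\le k\le n$, the terms $j=k$ and $j=k+1$ of $(\d\z)(r^{[k]},w,s^{[n-k]})$ add up to $(-1)^{k}(c_{k}-c_{k+1})$. Since $n\ge2$, every other term contains an entry $1$ or one of the pairs $(r,w)$, $(w,s)$, and so vanishes. Hence $c_{0}=c_{n+1}$.

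If $|rw|<|w|$, then $\eta=(-1)^{n}$. The first case applies to $rw$ in place of $w$ and gives $w\z_{s}=r\z_{r}$. Finally $r\z_{r}=(-1)^{n}\z_{r}$, because $(\d\z)(r^{[n+1]})=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:univ}}
Any such $\ph$ must satisfy $\ph(w*[s])=w\z_{s}$, so there is at most one. Conversely, each $w*[s]$ is a basis element up to sign, and if $w*[s]=\eta\,w'*[r]$ with $\eta=\pm1$, then $w\z_{s}=\eta\,w'\z_{r}$ by Lemma \ref{l:conj} applied to $w'^{-1}w$. So this formula defines a linear map $\ph$, and it is equivariant by its form. The collapsing cocycle $\z-\ph\circ a^{n}$ vanishes at each $(s^{[n]})$, hence is zero by Lemma \ref{l:van}. \qed

\begin{remark}
To compare with the formulation in \cite{Y}, let $D^{\pm}_{t}$ be the two sides of the wall of $t\in\cR$, with the fundamental chamber $C_{0}$ in $D^{+}_{t}$. The reflections whose walls separate $C_{0}$ from $wC_{0}$ are the elements of $\bT_{w}$. Therefore
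\begin{equation*}
[t]\mapsto(-1)^{\lfloor n/2\rfloor}\bigl([D_{t}^{+}]+(-1)^{n}[D^{-}_{t}]\bigr)
\end{equation*}
identifies $M_{n}$ with the module of \cite[Theorem 2.9]{Y}, and $a^{n}$ with the cocycle $Z^{W}_{n}$ as written in \cite[Lemma 2.6]{Y}.
\end{remark}

\end{document}
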